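\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\title{Hypersimplex Classes and the Stability of Stanley's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the stability problem for Stanley's inequality, which says that the position of an element in a random linear extension of an $n$-element poset is log-concavely distributed. The relative defect in this inequality is shown to agree, up to a factor of order $n$, with the probability that the element is adjacent to one comparable to it. This factor is optimal. We deduce the estimate from a sharp strengthening of Stanley's inequality, obtained by applying the Alexandrov--Fenchel inequality to contiguous products of hypersimplex classes. Finally, we prove a one-sided version in which the positions of further elements are prescribed.
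\end{abstract}

\maketitle

\section{Introduction}

Counting the linear extensions of a poset by the position of one element is a classical problem of order theory. Let $P$ be a poset with $n$ elements, let $v\in P$, and let $N_k$ be the number of linear extensions in which $v$ has position $k$. Confirming a conjecture of Chung--Fishburn--Graham \cite{CFG}, Stanley \cite{Stanley} used the Alexandrov--Fenchel inequality to prove
\[N_k^2\geq N_{k-1}N_{k+1}\qquad (2\leq k\leq n-1).\]
The equality cases were found four decades later by Shenfeld--van Handel \cite[Theorem~15.3]{SvH}, as an application of their classification of the extremals of the Alexandrov--Fenchel inequality for polytopes. Chan--Pak \cite{CP:atlas} gave a second proof. Write $M_k$ for the number of linear extensions in which $v$ has position $k$ and is adjacent to an element comparable to it. When $N_k>0$, the following are equivalent:
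\begin{enumerate}
\item $N_k^2=N_{k-1}N_{k+1}$.
\item $N_{k-1}=N_k=N_{k+1}$.
\item $M_k=0$.
\end{enumerate}

This leaves the stability problem: how large is the defect $N_k^2-N_{k-1}N_{k+1}$, and does near equality force the other two conditions to nearly hold? The equivalence says only that a nonzero defect is at least $1$, whereas $N_k$ can be as large as $(n-1)!$, and we know of no earlier general estimate of the defect in terms of $M_k$. There was also reason to doubt that one exists. Chan--Pak \cite{CP:PH} showed that, once the positions of two further elements are prescribed, deciding equality is not in the polynomial hierarchy unless that hierarchy collapses. From this they derived an obstruction to stability theorems for the Alexandrov--Fenchel inequality.

In this paper, we solve the stability problem. Among the linear extensions with $v$ in position $k$, let $b_k$ count those in which the element just before $v$ is comparable to $v$, and let $t_k$ count those in which the element just after $v$ is. We prove the following:
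\begin{enumerate}
\item \label{i:stability} If $N_k>0$, then (Theorem~\ref{t:stability})
\[\frac{1}{n}N_kM_k\ \leq\ N_k^2-N_{k-1}N_{k+1}\ \leq\ 2N_kM_k.\]
Each bound is optimal up to a constant factor.

\item \label{i:sharp} If $N_{k-1}N_{k+1}>0$, then (Theorem~\ref{t:sharp})
\[\frac{N_{k-1}N_{k+1}}{N_k^2}\leq
\left(1-\frac{1}{k-1}\cdot\frac{b_{k+1}}{N_{k+1}-b_{k+1}}\right)
\left(1-\frac{1}{n-k}\cdot\frac{t_{k-1}}{N_{k-1}-t_{k-1}}\right).\]
Equality holds whenever the connected component of $v$ in $P$ is a chain.

\item \label{i:slope} If $N_{k-1}N_{k+1}>0$, then (Corollary~\ref{c:slope})
\[N_k^2-N_{k-1}N_{k+1}\geq N_k\max\left(\frac{N_{k+1}-N_k}{k-1},\frac{N_{k-1}-N_k}{n-k}\right).\]

\item \label{i:pinned} The first factor in \eqref{i:sharp} still gives an upper bound if the positions of any number of elements after $v$ are prescribed (Theorem~\ref{t:pinned}).
\end{enumerate}
Items \eqref{i:stability} and \eqref{i:slope} are consequences of \eqref{i:sharp}. The equivalence above follows at once from \eqref{i:stability}, without any knowledge of the extremals of the Alexandrov--Fenchel inequality. It is conjectured that the defect is not in $\#\mathsf{P}$ \cite[Section~9]{CP:survey}; by \eqref{i:stability}, it is nevertheless within a factor of $O(n)$ of a function in $\#\mathsf{P}$.

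Our method comes from the theory of mixed Eulerian numbers. These were defined by Postnikov \cite{Postnikov} as mixed volumes of hypersimplexes, and were extended to matroids by Berget--Spink--Tseng \cite{BST} and Katz--Kutler \cite{KK}. The principle that drives the computations in \cite{KK} is that the hypersimplex class $\gamma_j$ annihilates every flat of size $j$:
\[x_F\gamma_{|F|}=0.\]
A contiguous product of hypersimplex classes therefore sees only the flats whose sizes lie outside an interval. We apply this principle with order ideals in place of flats. Stanley's proof uses a mixed volume with $n-3$ fixed entries, each a copy of one of two order polytopes. We replace these entries by $\gamma_1\cdots\gamma_{k-2}$ on the elements before $v$ and $\gamma_1\cdots\gamma_{n-k-1}$ on the elements after $v$. What remains is an explicit quadratic form with at most one positive eigenvalue, whose variables are the order ideals that end next to $v$. Constant functions recover Stanley's inequality, and better test functions give \eqref{i:sharp}.

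Several earlier works are close to ours in method. Contiguous products were used to strengthen log-concavity for matroid $h$-vectors in \cite{BST} and for flat vector arrangements by Gao--Yuan \cite{GY}; the gain in both papers is quadratic in the differences of the sequence. The convex bodies we use are normal complexes in the sense of Nathanson--Ross \cite{NR}. Leake--Lindberg--Oveis Gharan \cite{LLO} use Lorentzian polynomials to prove eigenvalue bounds and log-concavity for chains of order ideals, and our Theorem~\ref{t:form} is a relative of their results. We prove it directly. Beyond Minkowski's theorem on volume polynomials, the only outside result we use is the Alexandrov--Fenchel inequality.

Section~\ref{s:cones} sets up notation and constructs the convex bodies. The relations satisfied by the hypersimplex classes are derived in section~\ref{s:relations}, and are applied to Stanley's inequality in section~\ref{s:stanley}. Prescribed positions are the subject of section~\ref{s:pinned}.

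\section{Linear Extensions and Truncated Cones} \label{s:cones}

\subsection{Linear Extensions}

Fix a poset $(P,\prec)$ with $n\geq 3$ elements and an element $v\in P$. Put $E=P\setminus\{v\}$ and $d=n-1$. A {\em linear extension} is an order-preserving bijection $f\colon P\to\{1,\dots,n\}$. Let $\cE_k$ be the set of linear extensions with $f(v)=k$, so that $N_k=|\cE_k|$. The sets of the first $j$ and the last $j$ elements of $f$ are denoted by
\[F_j=\{u\mid f(u)\leq j\},\qquad G_j=\{u\mid f(u)>n-j\}.\]
We suppress their dependence on $f$.

Call $f\in\cE_k$ {\em blocked below} if $k>1$ and $f^{-1}(k-1)\prec v$, and {\em blocked above} if $k<n$ and $v\prec f^{-1}(k+1)$. The numbers $b_k$, $t_k$, and $M_k$ count the elements of $\cE_k$ that are blocked below, blocked above, and blocked on at least one side. Exchanging $v$ with an adjacent incomparable element is a bijection which shows that
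\begin{equation} \label{eq:swap}
N_{k+1}-b_{k+1}=N_k-t_k\qquad(1\leq k\leq n-1).
\end{equation}

\subsection{Mixed Volumes}

By Minkowski's theorem \cite[Section~5.1]{Schneider}, if $K_1,\dots,K_r$ are nonempty compact convex subsets of $\R^d$, then $\vol(s_1K_1+\dots+s_rK_r)$ is a homogeneous polynomial of degree $d$ in $s_1,\dots,s_r\geq 0$. For $r=d$, the coefficient of $s_1\cdots s_d$ is $d!\MV(K_1,\dots,K_d)$, where the mixed volume $\MV$ is nonnegative. The Alexandrov--Fenchel inequality \cite[Theorem~7.3.1]{Schneider} states that
\[\MV(K_1,K_2,K_3,\dots,K_d)^2\geq \MV(K_1,K_1,K_3,\dots,K_d)\MV(K_2,K_2,K_3,\dots,K_d).\]

A family of convex bodies $K(z)$, indexed by a convex cone $\cC$, is {\em additive} if
\[K(sz+\tilde s\tilde z)=sK(z)+\tilde sK(\tilde z)\qquad(z,\tilde z\in\cC,\ s,\tilde s>0).\]
We write $\partial_\zeta$ for the derivative in the direction $\zeta$, and we use the same letter for a quadratic form and its symmetric bilinear form, so $Q(x)=Q(x,x)$. The following form of the Alexandrov--Fenchel inequality is standard.

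\begin{lemma} \label{l:hodge}
Let $\cC$ be a nonempty open convex cone in a finite-dimensional real vector space $U$. Let $K(z)\subset\R^d$, for $z\in\cC$, be an additive family whose volume is a homogeneous polynomial $\Phi(z)$ of degree $d\geq 2$. For $\zeta_1,\dots,\zeta_{d-2}$ in the closure of $\cC$, the quadratic form
\[Q=2\,\partial_{\zeta_1}\cdots\partial_{\zeta_{d-2}}\Phi\]
on $U$ has at most one positive eigenvalue. In particular,
\begin{equation} \label{eq:reverse}
Q(x,y)^2\geq Q(x)Q(y)\qquad\text{for all $x,y\in U$ with $Q(x)>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Having at most one positive eigenvalue is a closed condition, so we may assume that each $\zeta_i$ lies in $\cC$. For $x,y\in\cC$, additivity gives
\[Q(x,y)=d!\MV\big(K(x),K(y),K(\zeta_1),\dots,K(\zeta_{d-2})\big).\]
Hence $Q(x)\geq 0$ and $Q(x,y)^2-Q(x)Q(y)\geq 0$. The last expression is unchanged when $y$ is replaced by $y+sx$. Since $\cC$ is open, it is therefore nonnegative for all $x\in\cC$ and $y\in U$. If $Q$ vanishes on $\cC$, then $Q=0$. Otherwise, choose $x\in\cC$ with $Q(x)>0$. Then $Q\leq 0$ on the hyperplane $\{y\mid Q(x,y)=0\}$, which proves the first claim. If \eqref{eq:reverse} failed, $Q$ would be positive definite on a plane.
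\end{proof}

\subsection{Truncated Chambers}

Call $z=(z_1,\dots,z_m)\in\R^m$ {\em strict} if
\[z_1>z_2-z_1>\dots>z_m-z_{m-1}>0,\]
and put $z_0=0$. For $y\in\R^m$, write $Y_j=y_1+\dots+y_j$, with $Y_0=0$. Define
\[R_m(z)=\{y\in\R^m\mid y_1\geq\dots\geq y_m\geq 0,\ Y_j\leq z_j\text{ for }1\leq j\leq m\}.\]

\begin{lemma} \label{l:additive}
The family $R_m(z)$ is additive on the cone of strict vectors. Its volume on this cone is a homogeneous polynomial $V_m(z)$ of degree $m$.
\end{lemma}

\begin{proof}
Put $y_{m+1}=0$. The polytope $R_m(z)$ is cut out by two inequalities for each $j$, namely $Y_j\leq z_j$ and $y_j\geq y_{j+1}$. If the first is an equality, then $y_j\geq z_j-z_{j-1}>0$ and, for $j<m$, also $y_{j+1}\leq z_{j+1}-z_j$. Hence the second is strict. It follows that at a vertex exactly one of the two is an equality for each $j$.

Let $T$ be the set of $j$ with $Y_j=z_j$ at this vertex. Then the sequence $Y$ interpolates $z$ linearly between consecutive elements of $T\cup\{0\}$ and is constant after the last of them. Conversely, because $z$ is concave and increasing, every $T\subseteq\{1,\dots,m\}$ gives a point of $R_m(z)$ in this way. Thus $R_m(z)$ is the convex hull of $2^m$ points that depend linearly on $z$. This shows $R_m(sz+\tilde s\tilde z)\subseteq sR_m(z)+\tilde sR_m(\tilde z)$, and the opposite inclusion is clear from the inequalities. By Minkowski's theorem, the volume is a homogeneous polynomial on the cone spanned by any finite set of strict vectors, and hence on the whole cone.
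\end{proof}

We set $V_0=1$. Note that $V_1(z_1)=z_1$.

\subsection{Truncated Order Cones}

For $x\in\R^E$, put $x_v=0$ and $x_u^{\pm}=\max(\pm x_u,0)$. The {\em order cone} consists of the $x$ with $x_u\leq x_{u'}$ whenever $u\prec u'$ in $P$. It is the union of the chambers
\[\sigma_f=\{x\in\R^E\mid x_{f^{-1}(1)}\leq\dots\leq x_{f^{-1}(n)}\}\]
over all linear extensions $f$, and these chambers have disjoint interiors. For $f\in\cE_{m+1}$, put $m'=d-m$ and use the coordinates
\[y_j=-x_{f^{-1}(j)}\quad(1\leq j\leq m),\qquad y'_j=x_{f^{-1}(n+1-j)}\quad(1\leq j\leq m').\]

\begin{definition}
A function $z\colon 2^E\to\R$ with $z(\varnothing)=0$ is {\em admissible} if, for all $A,S,B\subseteq E$,
\begin{enumerate}
\item $z(A)<z(S)$ whenever $|A|+1=|S|$, and
\item $z(A)+z(B)<2z(S)$ whenever $|A|+1=|S|=|B|-1$.
\end{enumerate}
For admissible $z$ and $z'$, the {\em truncated order cone} $K(z,z')$ is the set of $x$ in the order cone such that
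\[\sum_{u\in S}x_u^-\leq z(S)\quad\text{and}\quad\sum_{u\in S}x_u^+\leq z'(S)\qquad\text{for all }S\subseteq E.\]
\end{definition}

The admissible functions form an open convex cone in the space of functions vanishing at $\varnothing$. This cone contains every strictly concave, strictly increasing function of $|S|$ in that space. The set $K(z,z')$ is compact and convex because $x_u^{\pm}$ is a convex function of $x$.

\begin{lemma} \label{l:pieces}
For $f\in\cE_{m+1}$, we have
\[K(z,z')\cap\sigma_f=R_m\big(z(F_1),\dots,z(F_m)\big)\times R_{m'}\big(z'(G_1),\dots,z'(G_{m'})\big).\]
Consequently, the family $K(z,z')$ is additive, and its volume is
\begin{equation} \label{eq:volume}
\Phi(z,z')=\sum_{m=0}^{d}\ \sum_{f\in\cE_{m+1}}V_m\big(z(F_1),\dots,z(F_m)\big)\,V_{m'}\big(z'(G_1),\dots,z'(G_{m'})\big).
\end{equation}
\end{lemma}

\begin{proof}
The left side is plainly contained in the right side. Let $x$ belong to the right side, and let $S\subseteq E$. We check that $\sum_{u\in S}x_u^-\leq z(S)$; the other inequality is symmetric. Since $x^-$ vanishes outside $F_m$ and $z(S\cap F_m)\leq z(S)$, we may assume $S\subseteq F_m$. Put $j=|S|$. If $S=F_j$, there is nothing to prove. Otherwise $0<j<m$, and
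\[\sum_{u\in S}x_u^-\leq Y_{j-1}+y_{j+1}\leq\frac{Y_{j-1}+Y_{j+1}}{2}\leq\frac{z(F_{j-1})+z(F_{j+1})}{2}<z(S).\]

The vectors $(z(F_j))_{j\leq m}$ and $(z'(G_j))_{j\leq m'}$ are strict, so Lemma~\ref{l:additive} gives \eqref{eq:volume}. Applied in each chamber, it also gives
\[K(sz+\tilde s\tilde z,sz'+\tilde s\tilde z')\subseteq sK(z,z')+\tilde sK(\tilde z,\tilde z').\]
The opposite inclusion holds because the order cone is a convex cone and the functions $x_u^{\pm}$ are sublinear.
\end{proof}

\section{Relations among Hypersimplex Classes} \label{s:relations}

\begin{definition}
For $i\geq 1$, the {\em hypersimplex class} $\gamma_i$ is the function on $2^E$ given by
\[\gamma_i(S)=\min(i,|S|).\]
Its values along a chain $F_1\subset\dots\subset F_m$ form the vector $(\min(i,j))_{1\leq j\leq m}$, which we also denote by $\gamma_i$.
\end{definition}

Up to a linear function of $|S|$, these are the coefficients of the hypersimplex classes in \cite[Section~2]{KK}. The polytope $R_m(\gamma_i)$ is the part of $\{y\in[0,1]^m\mid \sum_j y_j\leq i\}$ that lies in one Weyl chamber. Each $\gamma_i$ belongs to the closure of the admissible cone, as does $0$.

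\subsection{Annihilation}

Write $\partial_j=\partial/\partial z_j$, and set $W_j=\partial_jV_j$. This is a homogeneous polynomial of degree $j-1$ in $z_1,\dots,z_j$.

\begin{lemma} \label{l:facet}
For $1\leq j\leq m$, we have
\[\partial_jV_m=W_j(z_1,\dots,z_j)\,V_{m-j}(z_{j+1}-z_j,\dots,z_m-z_j).\]
Moreover, $W_j$ is invariant under translation by multiples of $(1,2,\dots,j)$.
\end{lemma}

\begin{proof}
We may assume that $z$ is strict. The change of coordinates $y\mapsto Y$ preserves volume. Thus $\partial_jV_m$ is the volume of the face $Y_j=z_j$ of $R_m(z)$, measured in the coordinates $Y_i$ with $i\neq j$. As in the proof of Lemma~\ref{l:additive}, the inequality $y_j\geq y_{j+1}$ is implied by the others on this face. Hence the face is the product of
\[\{(y_1,\dots,y_j)\mid y_1\geq\dots\geq y_j,\ Y_i\leq z_i\text{ for }i<j,\ Y_j=z_j\}\]
and $R_{m-j}(z_{j+1}-z_j,\dots,z_m-z_j)$. The case $m=j$ shows that the first factor has volume $W_j$. Adding $s(1,2,\dots,j)$ to $(z_1,\dots,z_j)$ translates this factor by $s(1,\dots,1)$.
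\end{proof}

We obtain the analogue of the relation $x_F\gamma_{|F|}=0$ of \cite{BST,KK}.

\begin{corollary} \label{c:annihilate}
For $1\leq j\leq m$, we have $\partial_{\gamma_j}\partial_jV_m=0$.
\end{corollary}

\begin{proof}
The first $j$ coordinates of $\gamma_j$ are $1,2,\dots,j$, and all later coordinates equal $j$. Thus both factors in Lemma~\ref{l:facet} are invariant under translation by multiples of $\gamma_j$.
\end{proof}

\subsection{Contiguous Products}

For $p\geq 0$, put $D_p=\partial_{\gamma_1}\cdots\partial_{\gamma_p}$, where $D_0$ is the identity.

\begin{prop} \label{p:contiguous}
We have $D_pV_m=0$ for $m<p$, and
\begin{align*}
D_pV_p&=1,\\
D_pV_{p+1}&=\frac{z_{p+1}}{p+1},\\
D_pV_{p+2}&=\frac{1}{2(p+1)}\left(2z_{p+1}z_{p+2}-z_{p+1}^2-\frac{p+1}{p+2}\,z_{p+2}^2\right).
\end{align*}
\end{prop}

\begin{proof}
The first claim holds because $V_m$ has degree $m$. By Corollary~\ref{c:annihilate}, for $m\geq p$ the polynomial $D_pV_m$ does not involve $z_1,\dots,z_p$. Let $c_p$ be the constant $D_pW_{p+1}$. Then $D_pV_{p+1}=c_pz_{p+1}$.

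The polynomial $q=D_pV_{p+2}$ is a quadratic form in $z_{p+1}$ and $z_{p+2}$. Let $q_{11},q_{12},q_{22}$ be its second derivatives in these variables. Lemma~\ref{l:facet} gives $\partial_{p+1}V_{p+2}=W_{p+1}\cdot(z_{p+2}-z_{p+1})$, so $q_{12}=c_p$. In the two remaining coordinates,
\[\gamma_{p+1}=(p+1,p+1),\qquad\gamma_{p+2}=(p+1,p+2).\]
Corollary~\ref{c:annihilate} for $j=p+1$ and $j=p+2$ therefore gives
\[q_{11}=-c_p,\qquad q_{22}=-\frac{p+1}{p+2}\,c_p.\]

It remains to find $c_p$. From what we have shown,
\begin{align*}
D_{p+1}V_{p+1}&=\partial_{\gamma_{p+1}}(c_pz_{p+1})=(p+1)c_p,\\
D_{p+2}V_{p+2}&=(p+1)^2q_{11}+(p+1)(2p+3)q_{12}+(p+1)(p+2)q_{22}=(p+1)c_p.
\end{align*}
Thus $D_mV_m$ is independent of $m\geq 1$. Since $D_0V_0=D_1V_1=1$, we get $D_pV_p=1$ and $c_p=1/(p+1)$ for all $p$.
\end{proof}

\begin{rem}
Stanley's proof corresponds to differentiating $p$ times in the direction $(1,2,\dots,m)$. By Lemma~\ref{l:facet}, this turns $V_{p+2}$ into a polynomial in $z_1$ and $z_2$, which record the beginning of the linear extension. The contiguous product leaves instead the two variables closest to $v$.
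\end{rem}

\section{Stanley's Inequality} \label{s:stanley}

Throughout this section, $2\leq k\leq n-1$.

\subsection{A Quadratic Form}

Let $\varphi,\psi,\varphi',\psi'$ be real functions on the subsets of $E$ of sizes $k-1$, $k$, $n-k$, $n-k+1$, respectively. Define
\begin{align*}
Q_k(\varphi,\psi,\varphi',\psi')
&=\sum_{f\in\cE_{k+1}}\Big(\varphi(F_{k-1})^2-k\big(\varphi(F_{k-1})-\psi(F_k)\big)^2\Big)\\
&\quad+2\sum_{f\in\cE_k}\varphi(F_{k-1})\,\varphi'(G_{n-k})\\
&\quad+\sum_{f\in\cE_{k-1}}\Big(\varphi'(G_{n-k})^2-(n-k+1)\big(\varphi'(G_{n-k})-\psi'(G_{n-k+1})\big)^2\Big).
\end{align*}

\begin{theorem} \label{t:form}
The form $Q_k$ has at most one positive eigenvalue, and so it satisfies \eqref{eq:reverse}.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:hodge} to the family $K(z,z')$ and the $d-2=n-3$ directions
\[(\gamma_1,0),\dots,(\gamma_{k-2},0),\ (0,\gamma_1),\dots,(0,\gamma_{n-k-1}).\]
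In each term of \eqref{eq:volume}, this applies $D_{k-2}$ to $V_m$ and $D_{n-k-1}$ to $V_{m'}$. Since $m+m'=n-1$, the only terms that survive have $m\in\{k-2,k-1,k\}$. By Proposition~\ref{p:contiguous}, the result involves only the values of $z$ on sets of size $k-1$ and $k$, and the values of $z'$ on sets of size $n-k$ and $n-k+1$. Write these as
\[(k-1)\varphi,\qquad k\psi,\qquad (n-k)\varphi',\qquad (n-k+1)\psi',\]
respectively. Including the factor $2$ from Lemma~\ref{l:hodge}, an extension $f\in\cE_{k+1}$ contributes
\[2D_{k-2}V_k\cdot D_{n-k-1}V_{n-k-1}=2k\varphi\psi-(k-1)\varphi^2-k\psi^2=\varphi^2-k(\varphi-\psi)^2,\]
with $\varphi$ and $\psi$ evaluated at $F_{k-1}$ and $F_k$. The contribution of $f\in\cE_{k-1}$ is symmetric, and $f\in\cE_k$ contributes $2\varphi(F_{k-1})\varphi'(G_{n-k})$. The sum is $Q_k$.
\end{proof}

On constant functions, $Q_k(s,s,s',s')=N_{k+1}s^2+2N_kss'+N_{k-1}s'^2$, and \eqref{eq:reverse} is Stanley's inequality.

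\subsection{The Sharp Inequality}

Some values of $\varphi$ occur in the first sum of $Q_k$ but not in the second. We may choose them freely without changing the cross term.

\begin{theorem} \label{t:sharp}
Suppose $N_{k-1}N_{k+1}>0$. Then the numbers
\[\varepsilon=\frac{b_{k+1}}{(k-1)(N_{k+1}-b_{k+1})},\qquad
\varepsilon'=\frac{t_{k-1}}{(n-k)(N_{k-1}-t_{k-1})}\]
are well defined and lie in $[0,1)$, and
\[N_{k-1}N_{k+1}\leq(1-\varepsilon)(1-\varepsilon')N_k^2.\]
\end{theorem}

\begin{proof}
Put $b=b_{k+1}$ and $I=N_{k+1}-b$. For $s\in\R$, let $x(s)=(\varphi,\psi,0,0)$, where $\psi$ is the constant $s$ and
\[\varphi(S)=\begin{cases}
1&\text{if $S$ contains every $u\prec v$,}\\
\dfrac{ks}{k-1}&\text{otherwise.}
\end{cases}\]
For $f\in\cE_k$, the set $F_{k-1}$ contains every $u\prec v$, so $\varphi(F_{k-1})=1$. For $f\in\cE_{k+1}$, it fails to do so exactly when $f$ is blocked below. Therefore
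\begin{align}
Q_k(x(s))&=I\big(1-k(1-s)^2\big)+b\,\frac{ks^2}{k-1}\notag\\
&=-k\left(I-\frac{b}{k-1}\right)s^2+2kIs-(k-1)I. \label{eq:parabola}
\end{align}

The vector $y=(0,0,1,1)$ has $Q_k(y)=N_{k-1}>0$ and $Q_k(x(s),y)=N_k$. By Theorem~\ref{t:form}, the polynomial \eqref{eq:parabola} is bounded above by $N_k^2/N_{k-1}$. Its leading coefficient is thus nonpositive. If that coefficient were zero, boundedness would force $I=0$ and then $b=0$, contrary to $N_{k+1}>0$. Hence $I>b/(k-1)$, so that $\varepsilon$ is well defined and less than $1$. Taking $s=1/(1-\varepsilon)$, we obtain a vector $x$ with
\[Q_k(x)=\frac{kI}{1-\varepsilon}-(k-1)I=\frac{I+b}{1-\varepsilon}=\frac{N_{k+1}}{1-\varepsilon}.\]

Now reverse the order of $P$, which replaces $k$ by $n+1-k$. The same construction shows that $0\leq\varepsilon'<1$. It also gives $x'=(0,0,\varphi',\psi')$ with $Q_k(x')=N_{k-1}/(1-\varepsilon')$ and with $\varphi'(G_{n-k})=1$ for all $f\in\cE_k$. Then $Q_k(x,x')=N_k$, and \eqref{eq:reverse} yields
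\[N_k^2\geq\frac{N_{k+1}}{1-\varepsilon}\cdot\frac{N_{k-1}}{1-\varepsilon'}.\qedhere\]
\end{proof}

\begin{example} \label{ex:chain}
Let $P$ be the disjoint union of a poset with $e$ linear extensions and a chain in which $v$ has $a$ elements below it and $a'$ above it. Then
\[N_j=e\binom{j-1}{a}\binom{n-j}{a'},\qquad b_{k+1}=\frac{a}{k}N_{k+1}.\]
Suppose $N_{k-1}N_{k+1}>0$. We have
\[1-\varepsilon=1-\frac{a}{(k-1)(k-a)}=\binom{k-2}{a}\binom{k}{a}\Big/\binom{k-1}{a}^2,\]
and likewise for $\varepsilon'$. Thus Theorem~\ref{t:sharp} holds with equality.
\end{example}

The next consequence involves only the numbers $N_j$.

\begin{corollary} \label{c:slope}
If $N_{k-1}N_{k+1}>0$, then
\[N_k^2-N_{k-1}N_{k+1}\geq N_k\max\left(\frac{N_{k+1}-N_k}{k-1},\frac{N_{k-1}-N_k}{n-k}\right).\]
\end{corollary}

\begin{proof}
By Theorem~\ref{t:sharp}, the left side is at least $\varepsilon N_k^2$. By \eqref{eq:swap}, $0<N_{k+1}-b_{k+1}\leq N_k$. Hence
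\[(k-1)\varepsilon\geq\frac{b_{k+1}}{N_k}\geq\frac{N_{k+1}-N_k}{N_k}.\]
The second bound is symmetric.
\end{proof}

Rearranged, the first bound says that $k(1-N_k/N_{k+1})$ is nonincreasing on the range where $N_kN_{k+1}>0$. Stanley's inequality is the same statement without the factor $k$.

\subsection{Stability}

We now express the estimate in terms of $\cE_k$ alone.

\begin{theorem} \label{t:stability}
Suppose $N_k>0$. Put
\[\theta=\left(1-\frac{b_k}{N_k}\right)\left(1-\frac{t_k}{N_k}\right),\qquad r=\max(k,n-k+1).\]
Then
\begin{equation} \label{eq:twosided}
\theta\ \leq\ \frac{N_{k-1}N_{k+1}}{N_k^2}\ \leq\ \theta^{1/r}.
\end{equation}
Consequently,
\[\frac{1}{n}N_kM_k\ \leq\ N_k^2-N_{k-1}N_{k+1}\ \leq\ 2N_kM_k.\]
\end{theorem}

\begin{proof}
Write $\rho=N_{k-1}N_{k+1}/N_k^2$. By \eqref{eq:swap},
\begin{equation} \label{eq:theta}
(N_{k+1}-b_{k+1})(N_{k-1}-t_{k-1})=(N_k-t_k)(N_k-b_k)=\theta N_k^2.
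\end{equation}
This gives $\theta\leq\rho$. For the other inequality in \eqref{eq:twosided}, we may assume $\rho>0$. Put $\beta=b_{k+1}/N_{k+1}$ and $\tau=t_{k-1}/N_{k-1}$, which are less than $1$ by Theorem~\ref{t:sharp}. Bernoulli's inequality gives
\[1-\varepsilon=1-\frac{1}{k-1}\cdot\frac{\beta}{1-\beta}\leq\left(1+\frac{\beta}{1-\beta}\right)^{-1/(k-1)}=(1-\beta)^{1/(k-1)},\]
and similarly $1-\varepsilon'\leq(1-\tau)^{1/(n-k)}$. Both $k-1$ and $n-k$ are at most $r-1$. Theorem~\ref{t:sharp} and \eqref{eq:theta} now give
\[\rho^{r-1}\leq(1-\beta)(1-\tau)=\theta/\rho,\]
which proves \eqref{eq:twosided}.

Let $\pi=M_k/N_k$, so that $0\leq\pi\leq 1$. Since $M_k\leq b_k+t_k\leq 2M_k$, we have $1-2\pi\leq\theta\leq e^{-\pi}$. Thus $1-\rho\leq 2\pi$. Using $1-e^{-x}\geq x/(1+x)$ and $r\leq n-1$, we also get
\[1-\rho\geq 1-e^{-\pi/r}\geq\frac{\pi}{r+\pi}\geq\frac{\pi}{n}.\qedhere\]
\end{proof}

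In particular, the defect vanishes if and only if $M_k=0$. In that case $N_{k\pm1}\geq N_k$ by \eqref{eq:swap}, and so $N_{k-1}=N_k=N_{k+1}$. This recovers the equivalence of Shenfeld--van Handel quoted in the introduction.

\begin{example}
Let $n\geq 4$ and $k=n-1$. We show that neither bound on the defect can be improved by more than a constant factor.

First, let the only relation in $P$ be $u\prec v$. Then $N_j=(j-1)(n-2)!$ and $M_k=(n-2)!$, so
\[N_k^2-N_{k-1}N_{k+1}=\frac{N_kM_k}{n-2}.\]

Second, let $P$ consist of $u,v,w$ and a chain $c_1\prec\dots\prec c_{k-2}$, with the further relations $u\prec v$, $u\prec w$, and $c_{k-2}\prec w$. Then $N_{k-1}=k-2$, $N_k=N_{k+1}=k-1$, and $M_k=1$, so
\[N_k^2-N_{k-1}N_{k+1}=N_kM_k.\]
\end{example}

\section{Prescribed Positions} \label{s:pinned}

Stanley's inequality remains true when the positions of other elements are prescribed \cite[Theorem~3.2]{Stanley}. The equality cases in this generality were studied by Ma--Shenfeld \cite{MS}. Our argument needs only that no prescribed position lies on the side of $v$ where the hypersimplex classes are used.

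Fix distinct elements $w_1,\dots,w_h\in P\setminus\{v\}$, with $h\geq 1$, and integers
\[2\leq k,\qquad k+1<\ell_1<\dots<\ell_h\leq n.\]
Let $\cE_j^*$ be the set of $f\in\cE_j$ with $f(w_i)=\ell_i$ for all $i$. Let $N_j^*=|\cE_j^*|$, and let $b_j^*$ count the elements of $\cE_j^*$ that are blocked below.

\begin{theorem} \label{t:pinned}
If $N^*_{k-1}N^*_{k+1}>0$, then $b^*_{k+1}<N^*_{k+1}$ and
\[N^*_{k-1}N^*_{k+1}\leq\left(1-\frac{1}{k-1}\cdot\frac{b^*_{k+1}}{N^*_{k+1}-b^*_{k+1}}\right)(N^*_k)^2.\]
\end{theorem}

\begin{proof}
The relations $v\prec w_1\prec\dots\prec w_h$ are respected by every member of $\cE^*_{k-1}$, $\cE^*_k$, and $\cE^*_{k+1}$. Adding them to $P$ changes neither these sets nor the set of elements below $v$, so we may assume that they hold.

Now let $E=P\setminus\{v,w_1,\dots,w_h\}$ and $d=n-1-h$. Take an admissible function $z$ on $2^E$ and a vector $g=(g_0,\dots,g_h)$ of positive numbers. Extend $x\in\R^E$ to $P$ by $x_v=0$ and $x_{w_i}=g_0+\dots+g_{i-1}$. Let $K(z,g)$ be the set of $x$ whose extension is order-preserving and which satisfy
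\[x_u\leq g_0+\dots+g_h\quad(u\in E),\qquad\sum_{u\in S}x_u^-\leq z(S)\quad(S\subseteq E).\]

The elements $v,w_1,\dots,w_h$ cut a linear extension $f$ into blocks, of sizes $m,m_0,\dots,m_h$ in order. By the proof of Lemma~\ref{l:pieces}, the part of $K(z,g)$ whose coordinates are ordered according to $f$ is the product of $R_m(z(F_1),\dots,z(F_m))$ with the simplices
\[\{x_{w_i}\leq\xi_1\leq\dots\leq\xi_{m_i}\leq x_{w_i}+g_i\}\qquad(0\leq i\leq h),\]
where $w_0=v$. These simplices are additive in $g$. As before, it follows that $K(z,g)$ is additive, with volume
\[\sum_f V_m\big(z(F_1),\dots,z(F_m)\big)\prod_{i=0}^h\frac{g_i^{m_i}}{m_i!}.\]

Put $\mu_0=\ell_1-k-2$ and $\mu_i=\ell_{i+1}-\ell_i-1$ for $1\leq i\leq h$, where $\ell_{h+1}=n+1$. These numbers are nonnegative, and $(k-2)+\sum_i\mu_i=d-2$. Apply Lemma~\ref{l:hodge} with the directions $\gamma_1,\dots,\gamma_{k-2}$ and, for each $i$, with $\mu_i$ copies of the coordinate direction of $g_i$. Restrict the resulting form to the subspace $g_1=\dots=g_h=0$. The terms that survive have $m_i=\mu_i$ for $i\geq 1$ and $k-2\leq m\leq k$. They are therefore indexed by $\cE^*_{k-1}\cup\cE^*_k\cup\cE^*_{k+1}$. In the variables used for Theorem~\ref{t:form}, the restricted form is
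\[\sum_{f\in\cE^*_{k+1}}\Big(\varphi(F_{k-1})^2-k\big(\varphi(F_{k-1})-\psi(F_k)\big)^2\Big)+2g_0\sum_{f\in\cE^*_k}\varphi(F_{k-1})+N^*_{k-1}g_0^2.\]

Let $y$ be the vector with $g_0=1$ and $\varphi=\psi=0$, and define $x(s)$ as in the proof of Theorem~\ref{t:sharp}, with $g_0=0$. That proof shows that $\varepsilon^*=b^*_{k+1}/\big((k-1)(N^*_{k+1}-b^*_{k+1})\big)$ is well defined and less than $1$, and that the form takes the value $N^*_{k+1}/(1-\varepsilon^*)$ at $x=x(1/(1-\varepsilon^*))$. The result is \eqref{eq:reverse} for $x$ and $y$.
\end{proof}

Reversing the order gives the corresponding statement when all prescribed positions precede $v$. An example of Ma--Shenfeld \cite{MS} shows that there is no such theorem when positions are prescribed on both sides.

\begin{example}
Let $P$ have seven elements $v,w,w',u,u',c,e$, with relations generated by
\[w\prec v\prec w',\qquad w\prec c\prec w',\qquad u\prec v\prec u'.\]
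Prescribe $f(w)=2$ and $f(w')=6$. The first and last elements of $f$ are $(u,u')$, $(e,u')$, or $(u,e)$. In these three cases, the numbers of extensions with $v$ in positions $3,4,5$ are $(2,2,2)$, $(0,1,2)$, and $(2,1,0)$. The totals are $(4,4,4)$, so Stanley's inequality is an equality at $k=4$. However, the extension $e,w,c,u,v,w',u'$ has $v$ in position $5$ and is blocked below.
\end{example}

\end{document}
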